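\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathrsfs,geometry,hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{cor*}{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Tilt}{Tilt}
\DeclareMathOperator{\Young}{Young}
\newcommand{\cS}{\mathcal S}
\newcommand{\hS}{\widehat{\mathcal S}}
\newcommand{\cP}{\mathcal P}
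\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\As}{\mathscr A}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbf D}
\newcommand{\K}{\mathbf K}

\begin{document}

\title[Periodic equivalences and higher extensions]{Periodic equivalences for symmetric groups:\\ the exact range and higher extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a power of the characteristic $p$. Hone, Klein, Pauwels, Sherman, Yacobi and Zhang realised the periodic equivalences of Henke--Koenig by explicit functors $\Rep S_n\to\Rep S_{n-q}$. These equivalences concern partitions with fewer than $q$ boxes below the first row. We determine the exact range on which the functors give periodic equivalences: the boxes below the first row may be arbitrarily many, but must form a $q$-core. We then prove that periodicity extends to the $\Ext$ groups of the symmetric groups, with the same period in every degree, a linear onset, and compatibility with Yoneda products. Finally, we show that the equivalences are restrictions of symmetric monoidal functors with values in a higher Verlinde category, whereas semisimplification fails for this purpose when $q>p$.
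\end{abstract}

\maketitle

\section{Introduction}

In characteristic zero, the representation theory of $S_n$ stabilises as the first row of a partition grows. In characteristic $p$ it becomes periodic instead. Henke and Koenig \cite{HK}, and later Harman \cite{Har}, expressed this by equivalences between subcategories of $\Rep S_n$ and $\Rep S_{n-p^r}$. Hone, Klein, Pauwels, Sherman, Yacobi and Zhang \cite{HKPSYZ} showed that these \emph{periodic equivalences} are restrictions of explicit non-exact functors, which they call OTI functors.

This paper answers three questions raised by their theorem.
\begin{enumerate}
\item On which subcategories is the OTI functor a periodic equivalence?
\item Does periodicity extend to higher extension groups, computed in $\Rep S_n$?
\item Can the equivalences be globalised by a symmetric monoidal functor?
\end{enumerate}

\subsection{The range of the periodic equivalences}\label{ss:range}
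Let $\Bbbk$ be algebraically closed of characteristic $p>0$, and let $q=p^r$ with $r\ge1$. Let $S_q\subseteq S_n$ permute the last $q$ letters, and let $A=\langle\sigma_1,\dots,\sigma_r\rangle\cong C_p^r$ be a transitive subgroup of $S_q$. Fix $a_1,\dots,a_r\in\Bbbk$ linearly independent over $\F_p$, and put
\[
z=\sum_i a_i(\sigma_i-1),\qquad
\Phi=\frac{\ker z}{\im z^{p-1}}:\Rep S_n\longrightarrow\Rep S_{n-q}.
\]

The \emph{tail} of a partition $\lambda$ is $\bar\lambda=(\lambda_2,\lambda_3,\dots)$, and its \emph{gap} is $\lambda_1-\lambda_2$. We write $\lambda+ae_1=(\lambda_1+a,\bar\lambda)$, and $\lambda^-=\lambda-qe_1$ when the gap is at least $q$. The same notation is used for sets of partitions. As usual $Y^\lambda$, $S^\lambda$ and $D^\lambda$ are the Young, Specht and simple modules, with $D^\lambda=0$ if $\lambda$ is $p$-singular.

Call a set $\pi$ of partitions of $n$ \emph{saturated} if, for each $\lambda\in\pi$, it contains the labels of all constituents of the ordinary character of $Y^\lambda$. For example, any set which is upward closed for the dominance order within each block is saturated. Let $\cS_\pi$ be the full subcategory of subquotients of finite direct sums of the $Y^\lambda$, $\lambda\in\pi$. The category $\cS_{n,q}$ of \cite{HKPSYZ} corresponds to
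\begin{equation}\label{eq:old}
\pi=\{\lambda\vdash n:\ |\bar\lambda|<q,\ \ n\ge q+2|\bar\lambda|\},
\end{equation}
and \cite[Theorem A]{HKPSYZ} identifies $\Phi$ with the periodic equivalence on $\cS_{n,q}$. Our first result replaces \eqref{eq:old} by a necessary and sufficient condition. Recall that a $q$-core is a partition with no rim hook of length $q$.

\begin{thmA}\label{A}
Let $\pi$ be a saturated set of partitions of $n$, all of gap at least $q$. The following are equivalent.
\begin{enumerate}
\item $\Phi$ is fully faithful on $\cS_\pi$.
\item For every $\lambda\in\pi$, the tail $\bar\lambda$ is a $q$-core, and $\lambda^-$ is $p$-regular if $\lambda$ is.
\end{enumerate}
When these hold, $\pi^-$ is saturated and $\Phi$ restricts to an equivalence $\cS_\pi\xrightarrow{\sim}\cS_{\pi^-}$ which sends $Y^\lambda,S^\lambda,D^\lambda$ to $Y^{\lambda^-},S^{\lambda^-},D^{\lambda^-}$.
\end{thmA}

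The regularity condition is automatic when the gap exceeds $q$. To obtain explicit families, let $\kappa$ be the $p$-core of $\lambda$ and define the \emph{depth} of $\lambda$ by
\[
d(\lambda)=|\bar\lambda|-|\bar\kappa|.
\]
This counts the boxes lying neither in the first row nor in the core. Let $\pi(\kappa,w,d)$ be the set of partitions with $p$-core $\kappa$, $p$-weight $w$ and depth at most $d$.

\begin{cor*}
If $d<q$ and $pw>q+2d$, then for every $p$-core $\kappa$ the functor $\Phi$ restricts to an equivalence $\cS_{\pi(\kappa,w,d)}\xrightarrow{\sim}\cS_{\pi(\kappa,w-q/p,d)}$.
\end{cor*}

Thus every block of weight greater than $q/p$ carries a nonzero periodic equivalence with period $q$. The set \eqref{eq:old} only meets blocks with $|\bar\kappa|<q$.

\subsection{Periodicity of higher extensions}
The category $\cS_\pi$ need not be closed under extensions, and an equivalence between such categories does not by itself compare $\Ext$ groups over the group algebras. Several results in this direction are known. For trivial coefficients there is Nakaoka's stability theorem \cite{Nak}. Nagpal \cite{Nag} proved that $\dim H^i(S_n,M_n)$ is eventually periodic for a finitely generated FI-module $M$, and Nagpal and Snowden \cite{NS} bounded the period independently of $i$. This covers the cohomology of Specht modules. It does not cover simple modules, whose dimensions need not be eventually polynomial in $n$. Maliakas and Stergiopoulou \cite{MS} proved periodicity for extensions of Weyl modules over Schur algebras, but such groups compute symmetric group extensions only in a range of degrees bounded in terms of $p$, see \cite{KN}.

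Our second result allows arbitrary modules in both variables and arbitrary degree. Write $\hS_\pi$ for the category of all $S_n$-modules whose composition factors are among the $D^\lambda$, $\lambda\in\pi$.

\begin{thmA}\label{B}
Let $\pi$ be a set of partitions of $n$ of depth at most $d$ whose tails are $q$-cores, such that $\pi+Nqe_1$ is saturated for all $N\ge0$. Let $m\ge1$, and suppose that
\[
\lambda_1-\lambda_2\ \ge\ \frac{p}{2p-3}\,(m+4d+1)\qquad\text{for all }\lambda\in\pi.
\]
Then $\Phi:\cS_{\pi+qe_1}\xrightarrow{\sim}\cS_\pi$ extends to an equivalence $\widehat\Phi:\hS_{\pi+qe_1}\xrightarrow{\sim}\hS_\pi$, and there are natural isomorphisms
\[
\Ext^i_{S_{n+q}}(V,W)\cong\Ext^i_{S_n}(\widehat\Phi V,\widehat\Phi W),\qquad V,W\in\hS_{\pi+qe_1},\quad 0\le i\le m,
\]
which respect Yoneda products of total degree at most $m$.
\end{thmA}

The hypotheses hold for $\pi(\kappa,w,d)$ whenever $d<q$ and $pw\ge 2m+10d+2$, whatever the core (Lemma \ref{lem:depth}). They also hold for the set of all $\lambda\vdash n$ with $|\bar\lambda|\le d$, if $d<q$ and $n\ge2m+10d+2$. Writing $\sigma[n]=(n-|\sigma|,\sigma)$, and using Theorem \ref{A} in degree zero, we obtain the following.

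\begin{cor*}
Let $\sigma,\tau$ be partitions of size at most $d$, where $d<q$. If $n\ge 2i+10d+2$, then
\[
\Ext^i_{S_{n+q}}\bigl(D^{\sigma[n+q]},D^{\tau[n+q]}\bigr)\cong\Ext^i_{S_n}\bigl(D^{\sigma[n]},D^{\tau[n]}\bigr).
\]
Either simple module may be replaced by the corresponding Specht or Young module.
\end{cor*}

The period cannot be lowered. If $q$ is the least power of $p$ exceeding $d\geq1$, then $\Hom(\one,S^{(a,d)})\ne0$ exactly when $a\equiv-1\pmod q$ \cite[24.4]{Ja}. We do not claim that the constants in the onset are optimal.

\subsection{Symmetric monoidal globalisations}
Let $H\subseteq S_q$ be transitive. Following \cite{HKPSYZ}, a \emph{CF functor} is a $\Bbbk$-linear functor $\varphi:\Rep H\to\As$ that kills all modules induced from intransitive subgroups. Its OTI functor $\Phi_\varphi$ sends an $S_n$-module $V$ to $\varphi(V|_H)$, with the induced action of $S_{n-q}$.

It is asserted in \cite[Theorem C]{HKPSYZ} that the semisimplification of $\Rep H$, for $H\supseteq A$, gives a symmetric monoidal globalisation of the periodic equivalence. This is true for $r=1$, but Proposition \ref{prop:counter} gives a counterexample for every $r\ge2$. We prove a replacement, valid in the whole range of Theorem \ref{A}. It uses Sherman's notion of a semi-exact functor \cite{Sh}, recalled in Section \ref{ss:semi}.

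\begin{thmA}\label{C}
Let $\pi$ satisfy the equivalent conditions of Theorem \ref{A}. For every transitive $H\subseteq S_q$ and every semi-exact CF functor $\varphi$ on $\Rep H$, there is a natural isomorphism
\[
\Phi_\varphi(V)\cong\Phi(V)\otimes\varphi(\one),\qquad V\in\cS_\pi.
\]
In particular, the Coulembier--Flake functor $\Rep A\to\Ver_{p^r}$ gives a symmetric monoidal functor $\Rep S_n\to\Rep S_{n-q}\boxtimes\Ver_{p^r}$ which restricts to the equivalence $\cS_\pi\xrightarrow{\sim}\cS_{\pi^-}$.
\end{thmA}

All OTI functors commute with the categorical Heisenberg action, by \cite[Theorem B]{HKPSYZ}. Only the last sentence of Theorem \ref{C} depends on the recent papers \cite{CF2,Sh}.

\subsection{Roadmap}
Section \ref{s:prelim} collects background and shows that objects of $\cS_\pi$ are represented by complexes of Young modules. In Section \ref{s:young} we find exactly when $\Phi$ is fully faithful on Young modules: fullness comes from Steinberg's tensor product theorem, and faithfulness from the Murnaghan--Nakayama rule. Theorems \ref{A} and \ref{C} follow in Section \ref{s:period}. Section \ref{s:ext} proves Theorem \ref{B}. Its main new ingredient is a Tate complex for $A\wr C_N$, twisted by an $N$th root of unity, which imitates $\Phi^N$ in a long range of degrees.

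\section{Preliminaries}\label{s:prelim}

All representations of finite groups are finite-dimensional over $\Bbbk$.

\subsection{Partitions and symmetric functions}
We use the notation $h_\alpha$, $s_\lambda$, $\langle-,-\rangle$ of \cite[Chapter I]{Mac}, and write $\mathsf p_k$ for the power sums. The adjoint $\partial_k$ of multiplication by $\mathsf p_k$ is a derivation with $\partial_kh_a=h_{a-k}$. By the Murnaghan--Nakayama rule, $\partial_ks_\lambda$ is the signed sum of the $s_\mu$ for which $\lambda/\mu$ is a rim hook of length $k$.

A rim hook meeting the first two rows of $\lambda$ has length at least $\lambda_1-\lambda_2+2$. Hence, if $\lambda_1-\lambda_2\ge k$, then
\begin{equation}\label{eq:MN}
\partial_ks_\lambda=s_{\lambda-ke_1}+\sum_\sigma\pm s_{(\lambda_1,\sigma)}.
\end{equation}
Here $\bar\lambda/\sigma$ runs over the rim $k$-hooks of $\bar\lambda$, and the signs depend only on these hooks. Every partition on the right has gap at least $\lambda_1-\lambda_2-k$.

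\begin{lemma}\label{lem:depth}
Let $\lambda$ have $p$-core $\kappa$ and $p$-weight $w=\wt(\lambda)$.
\begin{enumerate}
\item $p\wt(\bar\lambda)\le d(\lambda)$. In particular, $\bar\lambda$ is a $q$-core if $d(\lambda)<q$.
\item $\lambda_1-\lambda_2\ge pw+\kappa_1-\kappa_2-2d(\lambda)$.
\item The set $\pi(\kappa,w,d)$ is saturated. If $pw\ge2d$, then $\pi(\kappa,w,d)+Nqe_1=\pi(\kappa,w+Nq/p,d)$ for all $N\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rim hooks of $\bar\lambda$ are rim hooks of $\lambda$. Removing $\wt(\bar\lambda)$ rim $p$-hooks from the tail therefore leaves a partition containing $\kappa$. A partition with a rim $q$-hook has weight at least $q/p$, so (1) follows. Part (2) follows from $\lambda_1=\kappa_1+pw-d(\lambda)$ and $\lambda_2\le\kappa_2+d(\lambda)$. The first of these formulas also shows that $\pi(\kappa,w,d)$ is upward closed in its block. Lengthening the first row by $Nq$ preserves core and depth, and by (2) it can be undone on every element of $\pi(\kappa,w+Nq/p,d)$.
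\end{proof}

\subsection{Young modules and Schur--Weyl duality}\label{ss:SW}
For a composition $\alpha$ of $n$, let $X_\alpha$ be the set of functions $\{1,\dots,n\}\to\{1,2,\dots\}$ with fibres of sizes $\alpha_1,\alpha_2,\dots$, and put $M^\alpha=\Bbbk X_\alpha$. Zero parts are allowed, and $M^\alpha=0$ if a part is negative. The $S_n$-orbits on $X_\alpha\times X_\beta$ are indexed by the matrices $(a_{kl})$ of nonnegative integers with row sums $\alpha$ and column sums $\beta$, and have stabilisers $\prod S_{a_{kl}}$. By Shapiro's lemma,
\begin{equation}\label{eq:shapiro}
\Ext^j_{S_n}(M^\alpha,M^\beta)=H^j\bigl(S_n,\Bbbk^{X_\alpha\times X_\beta}\bigr)=\bigoplus_{(a_{kl})}H^j\Bigl(\prod_{k,l}S_{a_{kl}},\Bbbk\Bigr).
\end{equation}

Let $\Young_n$ be the category of finite direct sums of the $Y^\lambda$, $\lambda\vdash n$. The $M^\lambda$ form a basis of its split Grothendieck group. The ordinary character is the additive map $\ch$ with $\ch M^\alpha=h_\alpha$. The function $\ch Y^\lambda-s_\lambda$ is a sum of Schur functions $s_\mu$ with $\mu\rhd\lambda$ and with the same $p$-core as $\lambda$. Moreover
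\begin{equation}\label{eq:hom}
\dim\Hom_{S_n}(Y,Y')=\langle\ch Y,\ch Y'\rangle\qquad(Y,Y'\in\Young_n).
\end{equation}

Let $\cP_n$ be the category of strict polynomial functors of degree $n$ \cite{FS}, or equivalently of modules over the Schur algebra $S=S(n,n)$. It is a highest weight category with simple, standard, costandard and tilting objects $L(\lambda),\Delta(\lambda),\nabla(\lambda),T(\lambda)$. We put $L^\lambda=L(\lambda^t)$, and define $\Delta^\lambda,\nabla^\lambda,T^\lambda$ likewise. We use the following standard facts, see \cite{Gr,Do1,Do2} and the summary in \cite[\S1]{Har}.
\begin{enumerate}
\item[(F1)] The natural functor $\K^b(\Tilt_n)\to\D^b(\cP_n)$ is an equivalence, where $\Tilt_n$ is the category of tilting objects. There is a duality fixing simple and tilting objects and exchanging $\Delta(\lambda)$ with $\nabla(\lambda)$. Labels in the same block have the same $p$-core.
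\item[(F2)] There is an idempotent $e\in S$ with $eSe=\Bbbk S_n$. The exact functor $\cF(M)=eM\otimes\mathrm{sgn}$ sends $L^\lambda,\Delta^\lambda,T^\lambda$ to $D^\lambda,S^\lambda,Y^\lambda$, and sends $\Lambda^\alpha=\bigotimes_i\Lambda^{\alpha_i}$ to $M^\alpha$. It restricts to an equivalence $\Tilt_n\simeq\Young_n$. We have $(T^\lambda:\Delta^\mu)=(T^\lambda:\nabla^\mu)=\langle\ch Y^\lambda,s_\mu\rangle$.
\item[(F3)] The multiplicity of $Y^\lambda$ in $M^\alpha$ is the dimension of the $\alpha$-weight space of $L(\lambda)$. If $\lambda$ is $p$-restricted, then $(1^n)$ is a weight of $L(\lambda)$.
\item[(F4)] Ringel duality gives an equivalence of exact categories from $\nabla$-filtered to $\Delta$-filtered objects of $\cP_n$. It sends $\nabla^\lambda$ to $\Delta(\lambda)$ and identifies tilting objects with projective objects.
\end{enumerate}

The next lemma is a variant of the known description of the Young vertex of $Y^\lambda$, compare \cite{Er}.

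\begin{lemma}\label{lem:summand}
Write $\lambda=\sum_{i<s}p^i\lambda(i)+p^s\mu$, where the $\lambda(i)$ are $p$-restricted partitions and $\mu$ is a partition. Let $\alpha$ consist of the parts of $p^s\mu$, followed by $|\lambda(i)|$ parts equal to $p^i$ for each $i<s$. Then $Y^\lambda$ is a summand of $M^\alpha$, and $T^\lambda$ is a summand of $\Lambda^\alpha$.
\end{lemma}

\begin{proof}
By Steinberg's theorem, $L(\lambda)=L(\mu)^{(s)}\otimes\bigotimes_{i<s}L(\lambda(i))^{(i)}$. Take the weight $\mu$ of $L(\mu)$ and the weight $(1,\dots,1)$ of each $L(\lambda(i))$, placed on disjoint sets of coordinates. This shows that $\alpha$ is a weight of $L(\lambda)$. Now apply (F3) and (F2).
\end{proof}

\subsection{Saturated sets}\label{ss:sat}
Let $\pi$ be saturated. Write $\cP_\pi$ for the Serre subcategory generated by the $L^\lambda$ with $\lambda\in\pi$. Write $\Tilt_\pi$ and $\Young_\pi$ for the additive categories generated by the corresponding $T^\lambda$ and $Y^\lambda$.

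\begin{lemma}\label{lem:sat}
The category $\cP_\pi$ contains $\Delta^\lambda,\nabla^\lambda,T^\lambda$ for $\lambda\in\pi$. Each of its objects is isomorphic in $\D^b(\cP_n)$ to an object of $\K^b(\Tilt_\pi)$.
\end{lemma}

\begin{proof}
We regard $\K^b(\Tilt_\pi)$ as a full triangulated subcategory of $\D^b(\cP_n)$ and use induction on $|\pi|$. Let $\lambda\in\pi$ be minimal for dominance. Then $\pi_0=\pi\setminus\{\lambda\}$ is saturated. Since $T^\lambda/\Delta^\lambda$ is filtered by objects $\Delta^\mu$ with $\mu\in\pi_0$, we have $\Delta^\lambda\in\K^b(\Tilt_\pi)$. It now suffices to prove that $\rad\Delta^\lambda\in\cP_{\pi_0}$.

Suppose not, and choose $\mu\notin\pi$ minimal such that $L^\mu$ occurs in $\rad\Delta^\lambda$. We claim that $\Ext^1(\Delta^\mu,L^\xi)=0$ for every composition factor $L^\xi$ of $\rad\Delta^\lambda$. For $\xi\notin\pi$ this follows from the minimality of $\mu$. For $\xi\in\pi_0$ it follows from the induction hypothesis, because $\Ext^*(\Delta^\mu,T^\nu)=0$ for all $\nu\in\pi$. The claim gives $\Hom(\Delta^\mu,\rad\Delta^\lambda)\ne0$. Hence $\Hom(\Delta^\mu,T^\lambda)\ne0$, contradicting $\mu\notin\pi$.
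\end{proof}

Thus $\pi$ is an ideal for the order generated by the composition factors of standard and costandard objects. Hence $\cP_\pi$ is a highest weight category, with standard objects $\Delta^\lambda$ and tilting objects $T^\lambda$ for $\lambda\in\pi$.

\begin{cor}\label{cor:complex}
The functor $\cF:\cP_\pi\to\cS_\pi$ is the Serre quotient by the $L^\lambda$ with $\lambda$ $p$-singular, and it has a right inverse $\cG$. Applying $\cF$ to a tilting complex representing $\cG V$ defines a functor
\[
\cS_\pi\to\K^b(\Young_\pi),\qquad V\mapsto Y_V^\bullet,
\]
such that $Y^\bullet_V$ is exact outside degree $0$ and $H^0(Y_V^\bullet)\cong V$ naturally.
\end{cor}

\begin{proof}
The category $\cP_\pi$ consists of the modules over a quotient $\bar S$ of $S$. The functor $M\mapsto eM$ is a Serre quotient onto the category of $e\bar Se$-modules, with right inverse $\bar Se\otimes_{e\bar Se}-$. Since $e\bar Se$ is a quotient of $\Bbbk S_n$, the image of $\cF$ is a full subcategory closed under sums and subquotients. It contains $\Young_\pi$, and by Lemma \ref{lem:sat} each of its objects is a subquotient of an object of $\Young_\pi$. So it equals $\cS_\pi$. The rest follows from Lemma \ref{lem:sat} and (F1).
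\end{proof}

\section{OTI functors on Young modules}\label{s:young}

\subsection{Fixed points}
We allow CF functors to take values in any $\Bbbk$-linear additive category. The following two lemmas are essentially contained in \cite[\S\S6.1, 8.3]{HKPSYZ}. We include proofs in the form that we need.

\begin{lemma}\label{lem:free}
Let $E$ be an elementary abelian $p$-group, and let $x=\sum_l b_l(g_l-1)$ with $b_l\in\Bbbk$ and $g_l\in E$. Let $\chi:E\to\F_p$ be a homomorphism with $\sum_l b_l\chi(g_l)\ne0$. Then every module induced from a subgroup of $\ker\chi$ is free over $\Bbbk[x]/(x^p)$.
\end{lemma}

\begin{proof}
Put $E'=\ker\chi$. The image of $x$ generates the radical of $\Bbbk[E/E']$. By Nakayama's lemma, $1,x,\dots,x^{p-1}$ is a basis of $\Bbbk E$ over $\Bbbk E'$.
\end{proof}

Put $R=\Bbbk[z]/(z^p)$. As the $a_i$ are independent over $\F_p$, modules induced from proper subgroups of $A$ are free over $R$. So $\ker z/\im z^{p-1}$ is a CF functor on $\Rep A$, and $\Phi$ is its OTI functor.

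\begin{lemma}\label{lem:fixed}
We have $\Phi(M^\alpha)=\Bbbk X_\alpha^{S_q}=\bigoplus_iM^{\alpha-qe_i}$, and $\Phi$ takes a map $M^\alpha\to M^\beta$ to its submatrix on the fixed points. For every CF functor $\varphi$ and $Y\in\Young_n$, there is a natural isomorphism $\Phi_\varphi(Y)\cong\Phi(Y)\otimes\varphi(\one)$. Furthermore $\ch\Phi(Y)=\partial_q\ch Y$.
\end{lemma}

\begin{proof}
A point of $X_\alpha$ is either constant on the last $q$ letters, and so fixed by $S_q$, or has intransitive stabiliser in $S_q$. The non-fixed points therefore span an $S_{n-q}\times S_q$-summand which every CF functor kills. This describes $\Phi_\varphi$ on permutation modules and on the maps between them. The natural isomorphism extends to direct summands. The character formula holds for $M^\alpha$, since $\partial_qh_\alpha=\sum_ih_{\alpha-qe_i}$, and hence for all $Y$.
\end{proof}

\subsection{The criterion for Young modules}
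Call a composition $\alpha$ \emph{thin} if $\alpha_i<q$ for all $i\ge2$. There is no bound on $\sum_{i\ge2}\alpha_i$.

\begin{lemma}\label{lem:full}
If $\bar\lambda$ is a $q$-core, then $Y^\lambda$ is a summand of $M^\alpha$ for some thin $\alpha$. The functor $\Phi$ is full on the direct summands of thin permutation modules.
\end{lemma}

\begin{proof}
If $\bar\lambda$ is a $q$-core, then $\lambda_i-\lambda_{i+1}<q$ for $i\ge2$. In Lemma \ref{lem:summand} with $s=r$, the partition $\mu$ thus has at most one part, and $\alpha$ is thin.

For thin $\alpha$ and $\beta$, the fixed set in $X_\alpha\times X_\beta$ is $X_{\alpha-qe_1}\times X_{\beta-qe_1}$. The map from its $S_{n-q}$-orbits to the $S_n$-orbits on $X_\alpha\times X_\beta$ adds $q$ to the entry $a_{11}$, so it is injective. Every invariant matrix on the fixed set therefore extends to an invariant matrix on $X_\alpha\times X_\beta$. Fullness passes to summands.
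\end{proof}

\begin{prop}\label{prop:young}
Let $\pi$ be saturated, with all gaps at least $q$. Then $\Phi$ is fully faithful on $\Young_\pi$ if and only if $\bar\lambda$ is a $q$-core for every $\lambda\in\pi$. In that case $\pi^-$ is saturated, $\Phi(Y^\lambda)\cong Y^{\lambda^-}$, and $\ch Y^{\lambda^-}$ is obtained from $\ch Y^\lambda$ by replacing each $s_\mu$ with $s_{\mu^-}$.
\end{prop}

\begin{proof}
The $\ch Y^\lambda$ and the $s_\lambda$, for $\lambda\in\pi$, have the same span. If $\Phi$ is fully faithful, then $\partial_q$ is an isometry on this span, by \eqref{eq:hom} and Lemma \ref{lem:fixed}. So $\partial_qs_\lambda$ has norm one, and \eqref{eq:MN} shows that $\bar\lambda$ has no rim $q$-hook.

Conversely, suppose that all tails are $q$-cores. Then $\partial_qs_\lambda=s_{\lambda^-}$ for $\lambda\in\pi$, so $\Hom(Y^\lambda,Y^\mu)$ and $\Hom(\Phi Y^\lambda,\Phi Y^\mu)$ have the same dimension. The map between them is onto by Lemma \ref{lem:full}, and hence bijective. In particular, $\Phi(Y^\lambda)$ is an indecomposable Young module. Its character is $\partial_q\ch Y^\lambda$, whose least constituent is $s_{\lambda^-}$. The remaining assertions follow.
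\end{proof}

\section{Periodicity}\label{s:period}

\subsection{Semi-exact functors}\label{ss:semi}
An additive functor $\varphi$ between abelian categories is \emph{semi-exact} \cite{Sh} if it preserves the exactness of a short exact sequence $0\to X\to Y\to Z\to0$ whenever $\varphi X\to\varphi Y$ is injective or $\varphi Y\to\varphi Z$ is surjective. This property of shifted cyclic subgroups was already exploited in \cite[\S8.3]{HKPSYZ}.

We use a variant which makes sense for any additive target. Say that $\varphi$ is \emph{weakly semi-exact} if the image of such a sequence is split exact whenever $\varphi X\to\varphi Y$ is a split monomorphism or $\varphi Y\to\varphi Z$ is a split epimorphism.

\begin{example}\label{ex:semi}
(1) Semi-exact functors are weakly semi-exact.

(2) Restriction from $\Rep A$ to the stable category of $R$ is a weakly semi-exact CF functor, because it turns short exact sequences into triangles. Both $\ker z/\im z^{p-1}$ and $\ker z/(\ker z\cap\im z)$ factor through it. Similarly, when $r=1$ every CF functor factors through the stable category of $H$.

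(3) There is a $\Bbbk$-linear, symmetric monoidal, semi-exact functor $\Rep A\to\Ver_{p^r}$ which kills the modules that are free over $R$. Here $\Ver_{p^r}$ is the higher Verlinde category. The construction is due to Coulembier and Flake \cite{CF1}. The conjecture on which it rests is proved in \cite{CF2} and \cite{Sh}, and semi-exactness is proved in \cite[\S\S1.3, 2]{Sh}. It is a CF functor by Lemma \ref{lem:free}.
\end{example}

For a complex $Y^\bullet$, let $Z^j\subseteq Y^j$ be the cocycles and let $C^j$ be the quotient of $Y^j$ by the coboundaries. If $Y^\bullet$ is exact outside degree $0$ and $V=H^0(Y^\bullet)$, there are short exact sequences
\begin{equation}\label{eq:ses}
\begin{aligned}
&0\to Z^j\to Y^j\to Z^{j+1}\to0\quad(j\ge0),&\quad&0\to C^{-1}\to Z^0\to V\to0,\\
&0\to C^{j-1}\to Y^j\to C^j\to0\quad(j\le0),&&0\to V\to C^0\to Z^1\to0.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:key}
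Let $Y^\bullet$ be a bounded complex in $\Young_n$ such that $Y^\bullet$ and $\Phi Y^\bullet$ are both exact outside degree $0$. Let $\varphi$ be a weakly semi-exact CF functor, possibly followed by a $\Bbbk$-linear functor. Then
\[
\Phi_\varphi(H^0Y^\bullet)\cong H^0(\Phi Y^\bullet)\otimes\varphi(\one),
\]
naturally with respect to chain maps.
\end{lemma}

\begin{proof}
We may assume that $\varphi$ itself is weakly semi-exact. Put $u=\varphi(\one)$ and $\bar Y^\bullet=\Phi Y^\bullet$, with cocycles $\bar Z^j$ and quotients $\bar C^j$. Lemma \ref{lem:fixed} identifies $\varphi Y^\bullet$ with $\bar Y^\bullet\otimes u$. Note that $-\otimes u$ takes exact sequences of vector spaces to split exact sequences.

We show by descending induction on $j\ge0$ that $\varphi Z^j\to\varphi Y^j$ is an isomorphism onto $\bar Z^j\otimes u$. Granting this for $j+1$, the map $\varphi Y^j\to\varphi Z^{j+1}$ is the split epimorphism $\bar Y^j\otimes u\to\bar Z^{j+1}\otimes u$. Weak semi-exactness then identifies $\varphi Z^j$ with its kernel. Dually, $\varphi C^j=\bar C^j\otimes u$ for $j\le0$.

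It follows that $\varphi C^{-1}\to\varphi Z^0$ is the split monomorphism $\bar C^{-1}\otimes u\to\bar Z^0\otimes u$. A last use of weak semi-exactness identifies $\varphi(H^0Y^\bullet)$ with its cokernel. This isomorphism is determined by the maps $\varphi Y^0\leftarrow\varphi Z^0\to\varphi(H^0Y^\bullet)$. It therefore commutes with $S_{n-q}$ and with chain maps.
\end{proof}

\subsection{Proofs of Theorems \ref{A} and \ref{C}}

\begin{thm}\label{thm:main}
Let $\pi$ be saturated, with all gaps at least $q$ and all tails $q$-cores.
\begin{enumerate}
\item There is an equivalence of highest weight categories $\Psi:\cP_\pi\to\cP_{\pi^-}$ inducing $\lambda\mapsto\lambda^-$, such that $\Phi\cF\cong\cF\Psi$.
\item The functor $\Phi:\cS_\pi\to\cS_{\pi^-}$ is exact. It is the Serre quotient by those $D^\lambda$ for which $\lambda^-$ is $p$-singular.
\item For $\varphi$ as in Lemma \ref{lem:key}, we have $\Phi_\varphi\cong\Phi\otimes\varphi(\one)$ on $\cS_\pi$.
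\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{prop:young} and (F2) give an equivalence $\Tilt_\pi\to\Tilt_{\pi^-}$ with $T^\lambda\mapsto T^{\lambda^-}$. The bijection $\lambda\mapsto\lambda^-$ is an isomorphism for the dominance order. By Ringel duality, an equivalence of tilting categories which respects the ordered labels extends to an equivalence of highest weight categories \cite[Corollary 1.6]{Har}. Call the extension $\Psi$. By construction $\cF\Psi\cong\Phi\cF$ on $\Tilt_\pi$.

If $\lambda\in\pi$ is $p$-singular, then so is $\lambda^-$, since $\lambda_1>\lambda_2$. Hence $\Psi$ descends to an exact functor $\bar\Psi:\cS_\pi\to\cS_{\pi^-}$ with $\bar\Psi\cF\cong\cF\Psi$. By Corollary \ref{cor:complex}, it is the Serre quotient described in (2).

Let $V\in\cS_\pi$, and let $T^\bullet$ be a tilting complex representing $\cG V$. Then $\Phi Y_V^\bullet\cong\cF\Psi T^\bullet$. This complex is exact outside degree $0$, where its cohomology is $\cF\Psi\cG V\cong\bar\Psi V$. Lemma \ref{lem:key} gives $\Phi_\varphi V\cong\bar\Psi V\otimes\varphi(\one)$, naturally in $V$. By Example \ref{ex:semi}(2) this applies to $\Phi$ itself, so $\Phi\cong\bar\Psi$ on $\cS_\pi$. All three assertions follow.
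\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If (2) holds, Proposition \ref{prop:young} and Theorem \ref{thm:main} give (1) and the final assertions. If (1) holds, the tails are $q$-cores by Proposition \ref{prop:young}. Then $\Phi D^\lambda\cong D^{\lambda^-}$ by Theorem \ref{thm:main}, and faithfulness forces the regularity condition.
\end{proof}

The corollary in Section \ref{ss:range} follows from Lemma \ref{lem:depth}. Theorem \ref{C} follows from Theorem \ref{thm:main}(3) and Example \ref{ex:semi}, because restriction is symmetric monoidal. Applying Theorem \ref{thm:main}(3) to the stable category of $R$ also gives a branching rule.

\begin{cor}
For $\pi$ as in Theorem \ref{thm:main} and $V\in\cS_\pi$, every Jordan block of $z$ on $V$ has size $1$ or $p$. On $D^\lambda$ and $S^\lambda$, the numbers of blocks of size $1$ are $\dim D^{\lambda^-}$ and $\dim S^{\lambda^-}$.
\end{cor}

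\begin{example}
Let $p=3$, and let $n=4+3w$ with $w\ge2$. Then
\[
\pi((2,1,1),w,2)=\{(n-2,1,1),\ (n-4,3,1)\}.
\]
Theorem \ref{A} applies with $q=3$, whereas \eqref{eq:old} requires $q\ge9$.

The regularity condition in Theorem \ref{A} is needed even at the edge of \eqref{eq:old}. For $p=q=2$ and $\pi=\{(4),(3,1)\}$, the functor $\Phi$ kills $D^{(3,1)}$.
\end{example}

\subsection{Semisimplification when $r\ge2$}

\begin{prop}\label{prop:counter}
Let $r\ge2$ and $n\ge q+2p$. Let $H\subseteq S_q$ be transitive, and let $\varphi$ be the semisimplification functor of $\Rep H$. Then $\Phi_\varphi$ is not faithful on $\cS_{n,q}$.
\end{prop}

\begin{proof}
Let $f:M^{(n-p,1^p)}\to M^{(n-p,p)}$ be the surjection taking an ordered $p$-tuple to its underlying set. Let $v$ be the sum of all $p$-subsets, and put $K=f^{-1}(\Bbbk v)$. Then $K$ is the kernel of a map $M^{(n-p,1^p)}\oplus\one\to M^{(n-p,p)}$. The partitions involved satisfy \eqref{eq:old}, so $K\in\cS_{n,q}$. The map $f$ induces a surjection $\epsilon:K\to\one$.

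Choose $h\in H$ of order $p$, and let $O$ be an orbit of $h$ of size $p$. The group $\langle h\rangle$ permutes the orderings of $O$ freely. Hence, if $y$ is fixed by $h$, the coefficient of $O$ in $f(y)$ is zero. Thus $\epsilon$ vanishes on $K^H$. This says that $\epsilon$ is a negligible morphism of $H$-modules, so $\Phi_\varphi(\epsilon)=0$.
\end{proof}

\begin{remark}
The argument for \cite[Theorem C]{HKPSYZ} passes through the lemma in \cite[\S8.2]{HKPSYZ}. Its proof treats a surjection of complexes with contractible kernel as a homotopy equivalence, which can fail unless the surjection splits in each degree. We do not use that lemma.
\end{remark}

\section{Periodicity of higher extensions}\label{s:ext}

We compare $S_n$ with $S_{n+Nq}$ for large $N$, and recover the single step $N=1$ at the end. We need a bound on the length of the complexes $Y_V^\bullet$, a dimension count for Young modules, and a comparison map.

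\subsection{The length of Young complexes}
Write $\pd$ for projective dimension in the category of strict polynomial functors.

\begin{lemma}\label{lem:pd}
For every partition $\lambda$ we have $\pd\Delta(\lambda)\le p\wt(\lambda)$ and $\pd\Delta(\lambda)\le2d(\lambda)$.
\end{lemma}

\begin{proof}
Let $\nu=\nu(0)+p\mu$ with $\nu(0)$ $p$-restricted. Then $|\mu|\le\wt(\nu)$. Tensor products of projective functors are projective, and $\pd\Lambda^a\le a-1$ \cite{AB}. So Lemma \ref{lem:summand} with $s=1$ gives $\pd T^\nu\le p\wt(\nu)$. Since $\Delta(\lambda)$ has a finite coresolution by tilting objects in its block, the first bound follows.

For the second, let $\lambda\vdash n$. Extension groups in $\cP_n$ agree with those of rational $GL_{n'}$-modules for $n'\geq n$ \cite[\S3]{FS}. Take $G=GL_{n+1}$. Let $P=L\ltimes U$ be the parabolic subgroup with $L=GL_1\times GL_n$, where $U$ has roots $\varepsilon_1-\varepsilon_j$. Kempf's vanishing theorem and the Hochschild--Serre spectral sequence \cite[I.6.6, II.4.5]{Jan} give, for $X\in\cP_n$,
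\[
\Ext^a_{GL_n}\bigl(\Delta(\bar\lambda),H^b(U,X)_{\lambda_1}\bigr)\ \Longrightarrow\ \Ext_G^{a+b}(\Delta(\lambda),X).
\]
The subscript denotes a weight space for $GL_1$.

We may take $X=L(\mu)$, where $\mu$ has the same core $\kappa$ as $\lambda$. Its $GL_1$-weights are at most $\mu_1\le n-|\bar\kappa|=\lambda_1+d(\lambda)$. The group $H^b(U,X)$ is a subquotient of $X\otimes I^{\otimes b}$, where $I$ is the augmentation ideal of the coordinate ring of $U$. Now $I$ has negative $GL_1$-weights and is polynomial over $GL_n$. Hence $H^b(U,X)_{\lambda_1}$ is a polynomial $GL_n$-module of degree $|\bar\lambda|$, and it vanishes for $b>d(\lambda)$. By the first bound and Lemma \ref{lem:depth}(1), the terms with $a>d(\lambda)$ vanish too.
\end{proof}

\begin{cor}\label{cor:length}
Let $\pi$ be saturated, with all depths at most $d$. Then $Y_V^\bullet$ may be chosen in degrees $[-2d,2d]$ for every $V\in\cS_\pi$.
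\end{cor}

\begin{proof}
By (F4), Lemma \ref{lem:pd} and duality, each $\Delta^\lambda$ with $\lambda\in\pi$ has a tilting coresolution of length at most $2d$. Thus $\Ext^t(T,\Delta^\lambda)=0$ for $T$ tilting and $t>2d$. Using $0\to\rad\Delta^\lambda\to\Delta^\lambda\to L^\lambda\to0$ and induction on $\lambda$, the same vanishing holds for $L^\lambda$, and so for all $M\in\cP_\pi$.

Represent $M$ by a tilting complex with no contractible summand, and let $T^t$ be its top nonzero term. The inclusion of $T^t[-t]$ is not null-homotopic, so $\Ext^t(T^t,M)\ne0$ and $t\le2d$. The lower bound follows by duality.
\end{proof}

\subsection{Extensions between Young modules}
We recall the homology of symmetric groups, from \cite{Nak} and \cite[I.4.1]{CLM}. Give $H_*(S_a,\F_p)$ weight $a$. Then $\bigoplus_aH_*(S_a,\F_p)$ is a free graded-commutative algebra, polynomial if $p=2$. One generator has weight $1$ and degree $0$, and multiplication by it is induced by $S_{a}\subset S_{a+1}$. The others are obtained from it by $k\ge1$ Dyer--Lashof operations, and have weight $p^k$. The first operation gives degree at least $2p-3$, and each later one multiplies the degree by at least $p$.

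It follows that the restriction maps $H^*(S_{a+1},\Bbbk)\to H^*(S_a,\Bbbk)$ are surjective. Taking the logarithm of the Poincar\'e series also gives
\begin{equation}\label{eq:series}
\sum_{a,j}\dim H^j(S_a,\Bbbk)\,t^ju^a=\frac1{1-u}\exp\Bigl(\sum_{b\ge1}c_b(t)u^{pb}\Bigr),\qquad c_b(t)\in t^{(2p-3)b}\,\mathbb Q[[t]].
\end{equation}

\begin{lemma}\label{lem:dim}
For a partition $\nu$, put $\partial_{p\nu}=\prod_i\partial_{p\nu_i}$. There are series $C_\nu(t)\in t^{(2p-3)|\nu|}\mathbb Q[[t]]$, independent of $n$, such that for all $Y,Y'\in\Young_n$,
\[
\sum_j\dim\Ext^j_{S_n}(Y,Y')\,t^j=\sum_\nu C_\nu(t)\,\langle\partial_{p\nu}\ch Y,\ \partial_{p\nu}\ch Y'\rangle.
\]
\end{lemma}

\begin{proof}
By additivity we may take $Y=M^\alpha$ and $Y'=M^\beta$. By \eqref{eq:shapiro}, \eqref{eq:series} and the K\"unneth formula, the left side is the coefficient of $x^\alpha y^\beta$ in
\[
\exp\Bigl(\sum_bc_b(t)\,\mathsf p_{pb}(x)\mathsf p_{pb}(y)\Bigr)\prod_{k,l}\frac1{1-x_ky_l}.
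\]
Expand the exponential as $\sum_\nu C_\nu(t)\mathsf p_{p\nu}(x)\mathsf p_{p\nu}(y)$, and the product as $\sum_\mu s_\mu(x)s_\mu(y)$. The coefficient of $x^\alpha$ in $\mathsf p_{p\nu}s_\mu$ is $\langle\partial_{p\nu}h_\alpha,s_\mu\rangle$. Summing over $\mu$ proves the formula.
\end{proof}

\begin{cor}\label{cor:dim}
Assume the hypotheses of Theorem \ref{B}. For $\lambda,\mu\in\pi$ and $j\le m+4d+1$, the dimension of $\Ext^j(Y^{\lambda+Nqe_1},Y^{\mu+Nqe_1})$ is independent of $N\ge0$.
\end{cor}

\begin{proof}
Let $\iota$ be the isometry $s_\xi\mapsto s_{\xi+Nqe_1}$. By Proposition \ref{prop:young}, $\ch Y^{\lambda+Nqe_1}=\iota(\ch Y^\lambda)$. Only those $\nu$ with $(2p-3)|\nu|\le j$ contribute to the coefficient of $t^j$ in Lemma \ref{lem:dim}. For such $\nu$, every $\xi\in\pi$ has gap at least $p|\nu|$. Repeated use of \eqref{eq:MN} then gives $\partial_{p\nu}\iota(s_\xi)=\iota(\partial_{p\nu}s_\xi)$. So the inner products do not depend on $N$.
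\end{proof}

\subsection{A twisted Tate complex}
The Tate cohomology of the trivial $R$-module is nonzero in every degree, so one cannot isolate $\Phi$ from it by truncating to a long interval. We remove the unwanted degrees by using many copies of $A$.

Let $N\ge2$ be prime to $p$, and let $\zeta\in\Bbbk$ be a primitive $N$th root of unity. Dividing the last $Nq$ letters into $N$ consecutive blocks gives a subgroup
\[
\Gamma=S_n\times(A\wr C_N)\subseteq S_{n+Nq}.
\]
Let $z_i$, for $i\in\mathbb Z/N$, be the copies of $z$. Let $\gamma$ generate $C_N$, with $\gamma z_i\gamma^{-1}=z_{i+1}$. Put
\[
x=\sum_i\zeta^{-i}z_i,\qquad\text{so that}\qquad x^p=0,\quad\gamma x\gamma^{-1}=\zeta x.
\]
For a $\Gamma$-module $V$, let $V_j$ be the $\zeta^j$-eigenspace of $\gamma$. Then $xV_j\subseteq V_{j+1}$, and we obtain a complex of $S_n$-modules
\[
\Omega V:\qquad\cdots\to V_{-p}\xrightarrow{x}V_{1-p}\xrightarrow{x^{p-1}}V_0\xrightarrow{x}V_1\xrightarrow{x^{p-1}}V_p\to\cdots,
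\]
with $\Omega^{2j}V=V_{pj}$ and $\Omega^{2j+1}V=V_{pj+1}$. The functor $\Omega$ is exact. By totalisation it induces a triangulated functor from $\D^b(\Rep\Gamma)$ to the unbounded derived category of $\Bbbk S_n$. We apply it to $S_{n+Nq}$-modules by restriction.

Put $\omega V=H^0(\Omega V)$. For $\ell\ge1$, say that $V$ is \emph{$\ell$-concentrated} if $H^t(\Omega V)=0$ for $0<|t|\le\ell$. Such modules are closed under extensions and summands, and $\omega$ preserves short exact sequences of them.

Let $V,W$ be $\ell$-concentrated, and let $0\le i\le\ell$. The canonical truncation $\tau_{[-i,0]}$ takes $\Omega V$ to $\omega V$ and $(\Omega W)[i]$ to $(\omega W)[i]$. We may therefore define
\[
\theta:\Ext^i(V,W)\to\Ext^i_{S_n}(\omega V,\omega W),\qquad\theta(f)=\tau_{[-i,0]}\Omega(f),
\]
where the source is taken over $\Gamma$ or over $S_{n+Nq}$.

\begin{lemma}\label{lem:theta}
The maps $\theta$ respect Yoneda products of total degree at most $\ell$. They take the class of a short exact sequence of $\ell$-concentrated modules to the class of its image under $\omega$. Hence they commute with the long exact $\Ext$ sequences in degrees at most $\ell$.
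\end{lemma}

\begin{proof}
Given $V\to W[i]\to W'[i+i']$ with $i+i'\le\ell$, apply the functor $\tau_{[-i-i',0]}\Omega$. Each of the three complexes has at most one nonzero cohomology group in this interval. So the two resulting maps agree with those obtained from the intervals $[-i,0]$ and $[-i-i',-i]$, which are $\theta$ of the first map and the shift of $\theta$ of the second.

Now take a short exact sequence of $\ell$-concentrated modules. Since $H^1\Omega$ vanishes on the first term, applying any of $\Omega$, $\tau_{\le0}\Omega$ and $\omega$ gives a short exact sequence of complexes. The natural maps $\Omega\leftarrow\tau_{\le0}\Omega\to\omega$ respect connecting morphisms. Truncating to $[-1,0]$ gives the second claim.
\end{proof}

\begin{lemma}\label{lem:onto}
Let $\ell<(N-1)/p$. Thin permutation modules for $S_{n+Nq}$, and their direct summands, are $\ell$-concentrated. On these modules $\omega\cong\Phi^N$, and $\theta$ is surjective in all degrees $i\le\ell$.
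\end{lemma}

\begin{proof}
By Lemma \ref{lem:theta}, it suffices to treat the permutation modules themselves. Let $\alpha$ be thin. As a $\Gamma$-module $M^\alpha=U_\alpha\oplus U'_\alpha$, where $U_\alpha$ is spanned by the $A^N$-fixed points and $U_\alpha'$ by the other points.

The stabiliser in $A^N$ of a non-fixed point is a product $\prod B_i$ with some $B_i\ne A$. Apply Lemma \ref{lem:free} to a nonzero character of this factor which vanishes on $B_i$. It shows that $U'_\alpha$ is free over $\Bbbk[x]/(x^p)$, so $\Omega U'_\alpha$ is acyclic.

As $\alpha$ is thin, a fixed point takes the value $1$ on all of the last $Nq$ letters. Thus $U_\alpha=M^{\alpha-Nqe_1}$, with trivial action of $A\wr C_N$. Consequently $\Omega U_\alpha$ has zero differential. It is supported in the degrees $2j$ with $N\mid j$ and $2j+1$ with $N\mid pj+1$. Apart from $0$, these degrees have absolute value at least $(N-1)/p$. So $M^\alpha$ is $\ell$-concentrated. Both $\omega$ and $\Phi^N$ take a morphism to its submatrix on the fixed points, so they agree.

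Let $\beta$ be thin and $f\in\Ext^i(M^\alpha,M^\beta)$. Let $f_0\in\Ext^i_\Gamma(U_\alpha,U_\beta)$ be the corresponding component of $f|_\Gamma$. Then $\theta(f)=\theta(f_0)$. Write $\Omega^{\ge0}V$ for the subcomplex of terms of nonnegative degree. Inclusion of this subcomplex, and projection to $V_0\subseteq V$, give natural chain maps
\[
\Omega V\longleftarrow\Omega^{\ge0}V\longrightarrow V|_{S_n}
\]
between exact functors of $V$. For $U_\alpha$ and $U_\beta[i]$ they become isomorphisms after applying $\tau_{[-i,0]}$. Hence $\theta(f_0)$ is the restriction of $f_0$ to $S_n$.

In terms of \eqref{eq:shapiro}, then, $\theta$ restricts both the group and the set $X_\alpha\times X_\beta$. It kills the summands with $a_{11}<Nq$. The other summands correspond bijectively to those of the target, and on them $\theta$ is induced by restriction from $S_{a_{11}}$ to $S_{a_{11}-Nq}$. These maps are surjective.
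\end{proof}

\subsection{Proof of Theorem \ref{B}}

\begin{prop}\label{prop:bigN}
Assume the hypotheses of Theorem \ref{B}. For all sufficiently large $N$ prime to $p$, the functor $\omega$ restricts to an equivalence $\hS_{\pi+Nqe_1}\to\hS_\pi$ which extends $\Phi^N|_{\cS_{\pi+Nqe_1}}$. On $\hS_{\pi+Nqe_1}$, the maps $\theta$ are defined and bijective in degrees at most $m$.
\end{prop}

\begin{proof}
Put $\rho=\pi+Nqe_1$ and $\ell=m+4d+1$, and take $(N-1)/p>\ell+2d+1$. All gaps in $\pi$ are positive, so $\Phi^N:\cS_\rho\to\cS_\pi$ is an equivalence by Theorem \ref{A}. All depths in $\rho$ are at most $d$.

\emph{Step 1: concentration.} Let $V\in\cS_\rho$, and choose $Y^\bullet=Y_V^\bullet$ in degrees $[-2d,2d]$ by Corollary \ref{cor:length}. There is a spectral sequence with finitely many columns
\[
E_1^{j,t}=H^t(\Omega Y^j)\ \Longrightarrow\ H^{j+t}(\Omega V).
\]
By Lemmas \ref{lem:full} and \ref{lem:onto}, only the row $t=0$ meets the total degrees of absolute value at most $\ell+1$, and this row is $\Phi^NY^\bullet$. Since $\Phi^N$ is exact on $\cS_\rho$, the module $V$ is $\ell$-concentrated and $\omega V\cong\Phi^NV$ naturally. Passing to extensions, all objects of $\hS_\rho$ are $\ell$-concentrated, and $\omega:\hS_\rho\to\hS_\pi$ is exact.

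\emph{Step 2: Young modules.} For $j\le\ell$, call a pair $(V,W)$ \emph{$j$-good} if $\theta$ is injective on $\Ext^i(V,W)$ for $i\le j$ and surjective for $i<j$. For pairs in $\Young_\rho$ and $i\le\ell$, the map $\theta$ is surjective by Lemma \ref{lem:onto}. Its source and target have the same dimension by Corollary \ref{cor:dim}. So these pairs are $\ell$-good.

\emph{Step 3: all modules.} Fix $V$, and let $0\to W'\to W\to W''\to0$ be exact in $\hS_\rho$. Lemma \ref{lem:theta} and the four lemmas give the following rules for the second variable.
\begin{enumerate}
\item[(a)] If $W'$ and $W''$ are $j$-good, then so is $W$.
\item[(b)] If $W$ and $W''$ are $j$-good, then so is $W'$.
\item[(c)] If $W'$ and $W$ are $j$-good, then $W''$ is $(j-1)$-good.
\end{enumerate}
The same rules hold for the first variable, with kernels and cokernels exchanged.

Let $V\in\Young_\rho$ and $W\in\cS_\rho$, and use the sequences \eqref{eq:ses} for $Y_W^\bullet$. By (b), the pair $(V,Z^0)$ is $\ell$-good. We reach $C^{-1}$, and then $W=Z^0/C^{-1}$, by taking at most $2d$ cokernels in all. So $(V,W)$ is $(\ell-2d)$-good.

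Now let $V\in\cS_\rho$ be arbitrary, and use \eqref{eq:ses} for $Y_V^\bullet$. We reach $C^0$ by cokernels, which cost nothing in the first variable. We reach $Z^1$, and then $V=\ker(C^0\to Z^1)$, by taking at most $2d$ kernels. So all pairs in $\cS_\rho$ are $(m+1)$-good. By (a), so are all pairs in $\hS_\rho$.

\emph{Step 4: equivalence.} Step 3 shows that $\theta$ is bijective in degrees at most $m$. Degree $0$ says that $\omega$ is fully faithful. Its image contains the simple objects of $\hS_\pi$, by Step 1. It is closed under extensions, by the bijection on $\Ext^1$ and Lemma \ref{lem:theta}. Hence $\omega$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The hypotheses hold for $\pi+aqe_1$ for every $a\ge0$, and the bound on $N$ in Proposition \ref{prop:bigN} depends only on $p$, $m$ and $d$. Choose a large $N\equiv1\pmod p$. Then $N$ and $2N-1$ are both prime to $p$, and the proposition gives equivalences
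\[
\hS_{\pi+qe_1}\ \xleftarrow{\ \sim\ }\ \hS_{\pi+2Nqe_1}\ \xrightarrow{\ \sim\ }\ \hS_{\pi+Nqe_1}\ \xrightarrow{\ \sim\ }\ \hS_\pi.
\]
They extend $\Phi^{2N-1}$, $\Phi^N$ and $\Phi^N$ respectively. Let $\widehat\Phi$ be a quasi-inverse of the first, followed by the other two. Its restriction to $\cS_{\pi+qe_1}$ is $\Phi^{2N}\circ(\Phi^{2N-1})^{-1}\cong\Phi$. The corresponding composite of the maps $\theta^{-1},\theta,\theta$ gives the isomorphisms on $\Ext^i$ for $i\le m$. They are natural and respect Yoneda products by Lemma \ref{lem:theta}.
\end{proof}

\begin{remark}
On the larger category, $\widehat\Phi$ need not agree with $\Phi$. For $q=2$, the functor $\Phi$ kills the permutation module on the cosets of the alternating group, which is a self-extension of $\one$.
\end{remark}

\begin{thebibliography}{HKPSYZ}

\bibitem[AB]{AB} K.~Akin and D.~Buchsbaum, \emph{Characteristic-free representation theory of the general linear group II. Homological considerations}, Adv. Math. \textbf{72} (1988).

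\bibitem[CLM]{CLM} F.~Cohen, T.~Lada and J.~P.~May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.

\bibitem[CF1]{CF1} K.~Coulembier and J.~Flake, \emph{Towards higher Frobenius functors for symmetric tensor categories}, preprint, 2024.

\bibitem[CF2]{CF2} K.~Coulembier and J.~Flake, \emph{The Benson--Etingof--Ostrik conjecture for finite tensor categories}, arXiv:2610.04096.

\bibitem[Do1]{Do1} S.~Donkin, \emph{On tilting modules for algebraic groups}, Math. Z. \textbf{212} (1993).

\bibitem[Do2]{Do2} S.~Donkin, \emph{The $q$-Schur algebra}, London Math. Soc. Lecture Note Ser. 253, 1998.

\bibitem[Er]{Er} K.~Erdmann, \emph{Young modules for symmetric groups}, J. Aust. Math. Soc. \textbf{71} (2001).

\bibitem[FS]{FS} E.~Friedlander and A.~Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. \textbf{127} (1997).

\bibitem[Gr]{Gr} J.~A.~Green, \emph{Polynomial representations of $GL_n$}, Lecture Notes in Math. 830, Springer, 1980.

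\bibitem[Har]{Har} N.~Harman, \emph{Stability and periodicity in the modular representation theory of symmetric groups}, arXiv:1509.06414.

\bibitem[HK]{HK} A.~Henke and S.~Koenig, \emph{Relating polynomial $GL(n)$-representations of different degrees}, J. Reine Angew. Math. \textbf{551} (2002).

\bibitem[HKPSYZ]{HKPSYZ} C.~Hone, F.~Klein, B.~Pauwels, A.~Sherman, O.~Yacobi and V.~L.~Zhang, \emph{Semisimplifying categorical Heisenberg actions and periodic equivalences}, arXiv:2509.07377, version of September 2025.

\bibitem[Ja]{Ja} G.~D.~James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Math. 682, Springer, 1978.

\bibitem[Jan]{Jan} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[KN]{KN} A.~Kleshchev and D.~Nakano, \emph{On comparing the cohomology of general linear and symmetric groups}, Pacific J. Math. \textbf{201} (2001).

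\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem[MS]{MS} M.~Maliakas and D.-D.~Stergiopoulou, \emph{A periodicity theorem for extensions of Weyl modules}, arXiv:2211.06978.

\bibitem[Nag]{Nag} R.~Nagpal, \emph{FI-modules and the cohomology of modular representations of symmetric groups}, arXiv:1505.04294.

\bibitem[NS]{NS} R.~Nagpal and A.~Snowden, \emph{Periodicity in the cohomology of symmetric groups via divided powers}, arXiv:1705.10028.

\bibitem[Nak]{Nak} M.~Nakaoka, \emph{Decomposition theorem for homology groups of symmetric groups}, Ann. of Math. \textbf{71} (1960); \emph{Homology of the infinite symmetric group}, Ann. of Math. \textbf{73} (1961).

\bibitem[Sh]{Sh} A.~Sherman, \emph{Semi-exact functors and the conjecture of Coulembier and Flake}, arXiv:2611.24471.

\end{thebibliography}

\end{document}
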